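\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\EH}{\mathfrak S}
\newcommand{\oS}{\omega_\Sigma}
\newcommand{\Ric}{\operatorname{Ric}}

\begin{document}
\title[Einstein-Maxwell Solutions on Complex Surfaces]{Strongly Hermitian Einstein-Maxwell Solutions on Compact Complex Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the compact complex surfaces that carry a non-K\"ahler strongly Hermitian solution of the Einstein-Maxwell equations, answering a question of LeBrun. They are the K\"ahler surfaces with a holomorphic circle action having fixed points, except for $\mathbb{CP}^2$ and the split ruled surfaces of degree zero and positive genus. On the non-toric surfaces we also characterize the K\"ahler classes that occur, rational or not, by an inequality for convex functions on finitely many polygons.
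\end{abstract}
\maketitle

\section{Introduction}

A Riemannian metric $h$ and a real $2$-form $F$ on an oriented $4$-manifold solve the \emph{Einstein-Maxwell equations} if
\[
dF=0,\qquad d\star F=0,\qquad [r+F\circ F]_0=0,
\]
where $r$ is the Ricci tensor. A solution on a complex surface $(M,J)$ is \emph{strongly Hermitian} if $h$ and $F$ are $J$-invariant. For compact $M$, LeBrun \cite[Theorems A, B]{Le1} proved that the metrics arising in this way are exactly the constant scalar curvature metrics $h=f^{-2}g$, with $g$ K\"ahler and $f>0$ a real holomorphy potential. Such an $h$ is K\"ahler for $J$ only when $f$ is constant. LeBrun observed that a surface with a non-K\"ahler solution is rational or ruled, and left open which rational or ruled surfaces occur.

Koca and T{\o}nnesen-Friedman \cite{KT}, extending \cite{Le2}, found solutions for an open set of K\"ahler classes on every minimal ruled surface $S_n=\mathbb P(\mathcal O\oplus\mathcal L)\to\Sigma$ with $n=\deg\mathcal L\geq1$. We extend their theorem to every surface on which it can hold.

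\begin{theorem}\label{main}
A compact connected complex surface $(M,J)$ carries a strongly Hermitian Einstein-Maxwell solution with $h$ non-K\"ahler if and only if
\begin{enumerate}
\item[(i)] $M$ is of K\"ahler type and has a non-trivial holomorphic circle action with fixed points, and
\item[(ii)] $M$ is neither $\mathbb{CP}^2$ nor $\mathbb P(\mathcal O\oplus\mathcal L)\to\Sigma$ with $\deg\mathcal L=0$ and $\Sigma$ of positive genus.
\end{enumerate}
In that case there is a non-empty open subset $\mathscr K$ of the K\"ahler cone, each class of which contains a K\"ahler metric conformal to such an $h$.
\end{theorem}

It is natural to ask exactly which classes occur. For toric surfaces the answer is a known condition on the moment polygon, recalled in Section \ref{input}. The next theorem treats all the other surfaces. Here $z\in[a,b]$ is the moment map, $V(z)$ is the area of the reduced space and the $m_i(z)$ are the orders of its orbifold points. The constant $c$, the functionals $\EH$ and $L$, and stability are defined explicitly in Section \ref{tests}.

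\begin{theorem}\label{classes}
Let $M$ be a non-toric surface satisfying {\rm(i)}, let $\Omega$ be any K\"ahler class, and let $f>0$ be an affine function of $z$. Then $\Omega$ contains an invariant K\"ahler metric $g$ such that $f^{-2}g$ has constant scalar curvature if and only if $(\Omega,f)$ is stable. Up to automorphisms, every non-K\"ahler strongly Hermitian solution on $M$ arises in this way.

If $cVm_i<2f^2$ for all $i$, and in particular if $c\le0$, then $(\Omega,f)$ is stable if and only if $f$ is a critical point of $\EH$ and $\mathcal F(\zeta):=L((z-\zeta)_+)$ is positive on $(a,b)$.
\end{theorem}

\begin{remark}\rm
On $S_n$, the function $\mathcal F$ is a positive multiple of $f^{-3}$ times the quartic of \cite{KT}. For general data we do not reduce stability to a finite-dimensional test. On $S_n$ one can take $\mathscr K$ to be the whole K\"ahler cone when the genus is at most one \cite{KT}. Example \ref{bad} shows that this fails for non-minimal surfaces, in genus zero as well as in genus one.
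\end{remark}

The classes that occur on $S_n$ in genus at least two were determined in \cite{La1,AMT}. Further solutions on Hirzebruch surfaces appear in \cite{FO,VdS}. The blow-up theorems of \cite{Ha,BJT} produce weighted extremal metrics, for which the scalar curvature of $h$ is a holomorphy potential but need not be constant. For rational classes, Jubert and Pan \cite{JP}, building on \cite{BJ,Tr}, characterize existence by uniform weighted K-stability with respect to all equivariant test configurations. Theorem \ref{classes} gives an explicit condition, valid for all classes. Its combinatorial data are the divisorial polytopes of \cite{IS}; see \cite{LL} for unweighted uniform K-stability in complexity one.

Our main analytic input is the equivalence between existence and coercivity of the weighted K-energy, which is due to \cite{AJL} and the recent preprint \cite{JP}. To prove Theorem \ref{classes} we write the K-energy as an integral over the reduced curves and use potential theory in one variable. This adapts the toric arguments of \cite{Do,ZZ}, the envelopes of \cite{RW}, and the idea from \cite{Li} that an entropy bound forces Lelong numbers to account for all the energy. To prove Theorem \ref{main} we perturb stable configurations, as in \cite{WZ}. The hardest surfaces are the non-toric ones on which $z$ has an isolated extremum. There we use classes in which $h$ is modelled on the round $4$-sphere.

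Section \ref{setup} sets up the notation and computes the K-energy. Section \ref{criterion} proves Theorem \ref{classes}, and Section \ref{EHsection} proves Theorem \ref{main}.

\section{Invariant metrics on surfaces with a circle action}\label{setup}

\subsection{The combinatorial data}\label{data}
Let $M$ satisfy (i), and fix an effective circle action with fixed points, of period $1$. It extends to $\C^*$. We use the following standard facts \cite{OW,Ka,IS}.

There is a rational quotient $\pi:M\dashrightarrow\Sigma$ onto a curve of genus $\mathfrak g$. An invariant K\"ahler form has a moment map $z:M\to[a,b]$. Each of the \emph{ends} $z^{-1}(a)$, $z^{-1}(b)$ is a fixed curve isomorphic to $\Sigma$ or, only if $\mathfrak g=0$, a point. Each fibre of $\pi$ is a chain of orbit closures joining the ends.

Mark points $p_1,\dots,p_k\in\Sigma$, $k\ge1$, including all those with reducible or multiple fibre. Let $m_i(z)$ be the multiplicity of the component over $p_i$ at level $z$. It is also the order of the isotropy group, and the area form of the component is $dz/m_i$. Let $y_i(z)$ be a convex piecewise affine function whose slope jumps by $1/(mm')$ where components of multiplicities $m,m'$ meet. Near the fibre, and away from point ends, $M$ is modelled on the toric surface with polygon $\{y\geq y_i(z)\}$.

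By the Duistermaat--Heckman formula we can choose the $y_i$ so that the reduced space has area $V$. Its orbifold Euler characteristic is $\chi$, where
\[
V=-\sum_i y_i,\qquad \chi=2-2\mathfrak g-\sum_i\Big(1-\frac1{m_i}\Big).
\]
If $z^{-1}(a)$ is a curve $C$, then $V'(a)=-C^2$ and all the $m_i$ equal $1$ near $a$. If $z^{-1}(b)$ is a point with weights $l_1,l_2$, then $V(b)=0$ and $V'(b)=-1/(l_1l_2)$. Near such an end the only multiple fibres have multiplicities $l_1,l_2$, so $\chi=1/l_1+1/l_2>0$.

If $\mathfrak g=0$ and at most two fibres are reducible or multiple, then $M$ is toric. It is also toric if there is no fixed curve. Indeed, on a minimal model the circle lies in a $2$-torus with the same finite fixed set, and this torus lifts through each successive blow-up.

If $M$ is not toric, the circle is a maximal torus of the reduced automorphism group. Maximal tori are conjugate, which gives the second assertion of Theorem \ref{classes}.

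\subsection{Test functions}\label{tests}
Define the convex polygons
\[
\Delta_i=\{(z,y): a\le z\le b,\ y_i(z)\le y\le y_i(z)+V(z)\}.
\]
A \emph{test function} is a tuple $u=(u_1,\dots,u_k)$ of lower semicontinuous convex functions $u_i:\Delta_i\to(-\infty,\infty]$, integrable on $\partial\Delta_i$ and non-increasing in $y$, such that for each $z\in(a,b)$:
\begin{itemize}
\item the functions $u_i(z,\cdot)$ have the same minimum $u_0(z)$;
\item the lengths of the intervals $\{u_i(z,\cdot)>u_0(z)\}$ add up to at most $V(z)$.
\end{itemize}
A convex function of $z$ is regarded as a test function with all $u_i=u_0$. Put
\[
d_i(z)=u_i(z,y_i(z))-u_0(z),\qquad e_u(z)=Vu_0+\sum_i\int(u_i-u_0)\,dy .
\]
The functions $\nu_i(z,\lambda)=\min\{y:u_i(z,y)\le\lambda\}$ are convex on $\{\lambda\ge u_0(z)\}$, and $\sum\nu_i\le0$. Hence the sublevel sets
\begin{equation}\label{merge}
\{u^{(i)}\le\lambda\}=\Big\{\nu_i(z,\lambda)\le y\le-\sum_{j\ne i}\nu_j(z,\lambda)\Big\}
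\end{equation}
define a convex function $u^{(i)}$ on $\Delta_i$. It equals $u_i$ where $u_i>u_0$, and $e_u=\int u^{(i)}dy$. In particular $e_u$ extends continuously to $[a,b]$.

For a function $\ell(z)$ write $\int_\partial\ell=\int_a^b\chi\ell\,dz+(V\ell)(a)+(V\ell)(b)$. Given an affine $f>0$, set
\[
\EH(f)=\frac{\int_\partial f^{-2}}{(\int Vf^{-4}dz)^{1/2}},\qquad c=\frac{\int_\partial f^{-2}}{\int Vf^{-4}dz},\qquad v=f^{-3},\qquad w=cf^{-5},
\]
\begin{equation}\label{L}
L(u)=\int_a^b\Big[v\Big(\chi u_0+\sum_i\frac{d_i}{m_i}\Big)-we_u\Big]dz+(ve_u)(a)+(ve_u)(b).
\end{equation}
For affine $\ell(z)$ we have $d\EH_f(\ell)=-2L(\ell)(\int Vf^{-4})^{-1/2}$. So $L$ vanishes on affine functions of $z$ exactly when $f$ is critical for $\EH$. This is the variational principle of Futaki and Ono \cite{FO}; $4\pi\EH(f)$ is the normalized Einstein-Hilbert functional of $f^{-2}g$.

We call $(\Omega,f)$ \emph{stable} if $f$ is critical and $L(u)>0$ for every test function that is not an affine function of $z$.

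\subsection{The Legendre transform}\label{legendre}
Let $dd^c=\frac i{2\pi}\partial\bar\partial$, and let $\oS$ have constant curvature and area $1$. Let $G_i$ have mean zero, with $dd^cG_i=\delta_{p_i}-\oS$, and put $\bar G_i=G_i-\max G_i$. Let $M^0$ be the complement of the ends and the marked fibres.

From a rational function of weight one and Green functions on $\Sigma$ we obtain a pluriharmonic function $s$ on $M^0$ with $s(\tau\cdot q)=s(q)+\log|\tau|^2$. The curves in $M\setminus M^0$ span $H^2(M,\R)$, so an invariant K\"ahler form can be written on $M^0$ as $\omega=dd^c\Phi$, with $z=\partial_s\Phi$. Both $s$ and $\Phi$ have logarithmic singularities along these curves, and we keep those of $\Phi$ fixed as $\omega$ varies in $\Omega$.

Let $U(z,x)=\sup_s(zs-\Phi(s,x))$. Off the marked points, $-U(z,\cdot)$ is a potential for the reduced form $\omega_z$, and its pole at $p_i$ has coefficient $y_i(z)$. This fixes the affine parts of the $y_i$. Put
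\[
\varphi_z=-U(z,\cdot)-\sum y_i(z)G_i,\qquad\text{so that}\quad \omega_z=V\oS+dd^c\varphi_z .
\]
The following properties are read off in coordinates in which the action is linear.
\begin{itemize}
\item $\varphi_z$ is bounded. Between the critical levels of $z$ it is smooth in $z$ and in orbifold charts. At a fixed curve it converges uniformly to a potential for the restriction of $\omega$.
\item A variation $\xi$ of $\Phi$ induces the variation $\xi|_{\{z=\text{const}\}}$ of $\varphi_z$. Adding an affine function of $z$ to $U$ corresponds to acting by $\C^*$ and adding a constant to $\Phi$.
\item Let $Q=\{(z,\nu)\in[a,b]\times\R^k:\nu_i\ge y_i(z),\ \sum\nu_i\le0\}$. For $(z,\nu)\in Q$, the function $zs+\sum\nu_iG_i-\Phi$ extends to an $\omega$-psh function on $M$ with logarithmic poles, smooth elsewhere. The functions given by the vertices of $Q$ have no common pole.
\end{itemize}
Write $D(\varphi)=\frac12\int_\Sigma d\varphi\wedge d^c\varphi$ and $\rho_z=\exp(-\sum(1-1/m_i)G_i)\,\oS$, and set
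\[
\eta=-\int_\Sigma\varphi_z\oS,\quad e=V\eta+D(\varphi_z),\quad H=\int_\Sigma\log\frac{\omega_z}{\rho_z}\,\omega_z,\quad R=\int_\Sigma\log U_{zz}\,\omega_z .
\]
These are functions of $z$. The function $\eta=\int U\oS$ is convex, $\delta e=-\int\delta\varphi_z\,\omega_z$, and $e$ tends to zero at a point end.

\subsection{The weighted K-energy}
Let $\Ric(\omega)=-dd^c\log\omega^2$, and define $S_v$ by
\[
S_v\,\omega^2/2=(v\Ric(\omega)-2v'dd^cz-v''dz\wedge d^cz)\wedge\omega .
\]
The conformal change formula gives $Scal(f^{-2}g)=4\pi f^5S_v$. The weighted K-energy \cite{La2} is defined by $\delta\mathcal M=\int\xi(w-S_v)\omega^2/2$.

\begin{lemma}\label{energy}
Up to an additive constant,
\[
\mathcal M=\int_a^b\big[v(\chi\eta+H-R)-we\big]dz+(ve)(a)+(ve)(b).
\]
\end{lemma}

\begin{proof}
Let $\Theta=\pi^*\oS\wedge ds\wedge d^cs$ and $B=\log(\omega^2/2\Theta)$, so that $B=\log(\omega_z/\oS)-\log U_{zz}$. Locally $B$ is a difference of psh functions. By the Poincar\'e--Lelong formula, $\Ric(\omega)+dd^cB$ is the current
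\[
\Ric(\Theta)=(2-2\mathfrak g)\pi^*\oS+\sum_C[C]-\sum_E(m_E-1)[E],
\]
where $C$ runs over the fixed curves and $E$ over the fibre components.

We have $\delta(v\omega^2/2)=d(v\,d^c\xi\wedge\omega)$. Since $\Theta$ is $\C^*$-invariant, we also have $\partial_sB\,\omega^2/2=dd^cz\wedge\omega$. Integration by parts gives
\[
\delta\!\int vB\frac{\omega^2}2=\int\xi\big[d(v\,d^cB\wedge\omega)+dd^cv\wedge\omega\big]=\int\xi\Big[v\Ric(\Theta)\wedge\omega-S_v\frac{\omega^2}2\Big].
\]
Next, $-\int\xi v\Ric(\Theta)\wedge\omega$ is the variation of
\[
\int v\Big[(2-2\mathfrak g)\eta+\sum\Big(1-\frac1{m_i}\Big)\varphi_z(p_i)\Big]dz+(ve)(a)+(ve)(b),
\]
and $\int\xi w\,\omega^2/2$ is the variation of $-\int we\,dz$. Finally, substitute $\varphi_z(p_i)=-\eta+\int G_i\omega_z$.
\end{proof}

In particular, adding an affine $\ell(z)$ to $U$ adds $L(\ell)$ to $\mathcal M$. This holds for any constant in place of $c$. So if $f^{-2}g$ has constant scalar curvature, then that constant is $4\pi c$ and $f$ is critical.

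\subsection{The existence theorem}\label{input}
We use the following result, in which $J$ is Aubin's functional.

\begin{theorem}[\cite{AJL,JP}]\label{coercive}
Let $T$ be a maximal torus in the reduced automorphism group of a compact K\"ahler manifold. Let $v>0$ be smooth on the moment polytope of $\Omega$, let $w$ be a constant multiple of a positive smooth function, and suppose that the $(v,w)$-Futaki invariant vanishes. Then $\Omega$ contains a $T$-invariant solution of $S_v=w$ if and only if there are $\delta,C>0$ such that
\[
\mathcal M(\omega)\ge\delta\inf_{\gamma\in T^\C}J(\gamma^*\omega)-C
\]
for all $T$-invariant K\"ahler forms $\omega\in\Omega$.
\end{theorem}

Let $\bar z$ be the barycentre of $Vdz$. Up to a bounded error and a positive factor, $J=\int e\,dz-(\min\eta)\int Vdz$. Minimizing over $\C^*$ moves the minimum of $\eta$ to $\bar z$. So for non-toric $M$ we may replace the infimum in Theorem \ref{coercive} by
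\[
\mathcal J=\int e\,dz-\eta(\bar z)\int V\,dz .
\]

Now let $M$ be toric, with polygon $P$ and lattice boundary measure $\sigma$, and let $f$ be a positive affine function on $P$. Define $\EH$ and $c$ as before, using $\int_{\partial P}f^{-2}d\sigma$ and $\int_Pf^{-4}$, and put
\[
L(u)=\int_{\partial P}uv\,d\sigma-\int_Puw.
\]
Call $(P,f)$ \emph{stable} if $f$ is critical and $L(u)>0$ for every non-affine lower semicontinuous convex $u$ that is integrable on $\partial P$.

Existence implies stability, by integration by parts \cite{AM}. Conversely, stability implies uniform stability (Lemma \ref{convex} below). Uniform stability implies coercivity \cite{Liu}, \cite[Section 5]{DJL}, and hence existence by Theorem \ref{coercive}.

\section{K\"ahler metrics conformal to solutions of the Einstein-Maxwell equations}\label{criterion}

In this section we prove Theorem \ref{classes}. We may assume that $f$ is critical.

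\subsection{Existence implies stability}
Suppose that a solution exists, so that $\mathcal M\ge\delta\mathcal J-C$. It suffices to prove
\begin{equation}\label{uniform}
L(u)\ge\delta\|u\|,\qquad \|u\|:=\int e_u\,dz-u_0(\bar z)\int V\,dz,
\end{equation}
because $\|u\|>0$ unless $u$ is an affine function of $z$.

A lower semicontinuous convex function $\Psi$ on $Q$ determines the functions $u_i(z,y)=\min\{\Psi(z,\nu):\nu_i\le y\}$. Every test function arises in this way, from $\Psi=\max_iu_i(z,\nu_i)$. Approximating $\Psi$ from below and using monotone convergence, we may assume that $\Psi$ is piecewise affine. Let $(z_\alpha,\nu_\alpha,\lambda_\alpha)$ be the vertices of its epigraph.

For $t>0$ let $\Phi_t$ be a fixed regularized maximum of the functions
\[
z_\alpha s+\sum_i\nu_{\alpha,i}G_i-t\lambda_\alpha .
\]
By Section \ref{legendre}, $dd^c\Phi_t$ is a smooth semipositive form in $\Omega$. Its potential is $\max_Q(zs+\sum\nu_iG_i-t\Psi)+O(1)$. At each point of $\Sigma$ at most one $G_i$ is large, so
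\[
\varphi_z=-tu_0(z)+\sum_i\max_{0\le\theta\le V}\big[\theta\bar G_i-t(u_i(z,y_i+\theta)-u_0(z))\big]+O(1),
\]
uniformly in $z$ and $t$. Consequently
\[
\eta=tu_0+O(1),\qquad \int(-G_i)\,\omega_z=td_i+O(1),\qquad e=te_u+O(1).
\]
To see the last formula, let $\gamma(\bar G_i)$ denote the $i$-th maximum. Legendre duality gives $\frac12\int_{-\infty}^0\gamma'^2=t\int(u_i-u_0)dy$. Moreover $D$ is Lipschitz for the supremum norm on $C\oS$-subharmonic functions.

The regularized maximum has bounded second derivatives. Therefore $dd^c\Phi_t\le C(ds\wedge d^cs+e^{-\sum G_i}\pi^*\oS)$, and the function $B$ of Lemma \ref{energy} satisfies $B\le C-\sum G_i$. Thus
\[
H-R\le t\sum d_i/m_i+C.
\]
Adding an arbitrarily small multiple of a K\"ahler form and rescaling makes $dd^c\Phi_t$ K\"ahler in $\Omega$, and changes $\mathcal M$ and $\mathcal J$ arbitrarily little. We obtain K\"ahler forms with $\mathcal M\le tL(u)+C$ and $\mathcal J=t\|u\|+O(1)$. Letting $t\to\infty$ proves \eqref{uniform}.

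\subsection{A lemma on the reduced curves}
Fix a non-critical level and drop it from the notation. Put $m_q=m_i$ if $q=p_i$, and $m_q=1$ for the other points of $\Sigma$. If $\mu$ is a measure with entropy $H=\int\log(\mu/\rho)\mu$, then Young's inequality gives
\begin{equation}\label{young}
\int\theta\,\mu\le H+\int e^\theta\rho\qquad\text{for every function }\theta .
\end{equation}

\begin{lemma}\label{curve}
Let $\varphi_j$ be continuous $V\oS$-subharmonic functions with maximum $0$. Suppose that $N_j\to\infty$, and that the measures $\mu_j=V\oS+dd^c\varphi_j$ have entropies $H_j=O(N_j)$. For $\lambda>0$ let $\psi_{j,\lambda}$ be the largest $V\oS$-subharmonic function below $\min(0,\varphi_j+N_j\lambda)$. Suppose that for each $\lambda$ it converges in $L^1$ to a function with Lelong number $n_q(\lambda)$ at $q$. Put $d_q=\sup(\{0\}\cup\{\lambda:n_q(\lambda)>0\})$. Then
\[
\liminf\frac{H_j}{N_j}\ge\sum_q\frac{d_q}{m_q},\qquad \lim\frac{D(\varphi_j)}{N_j}=\int_0^\infty\sum_qn_q(\lambda)\,d\lambda .
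\]
\end{lemma}

\begin{proof}
The function $\psi_{j,\lambda}$ has maximum $0$. By the standard description of envelopes (see \cite{DDL}), its measure is a sum $\sigma_{j,\lambda}+\tau_{j,\lambda}$, where
\begin{itemize}
\item $\tau_{j,\lambda}\le V\oS$ is carried by $\{\psi_{j,\lambda}=0\}$;
\item $\sigma_{j,\lambda}\le\mu_j$ is carried by $\{\psi_{j,\lambda}=\varphi_j+N_j\lambda<0\}$.
\end{itemize}
So every weak limit of $\sigma_{j,\lambda}$ has mass $n_q(\lambda)$ at $q$.

Let $A$ be a compact set on which $n_q(\lambda)<\kappa$ and $m_q\le m$. The uniform Skoda estimate \cite{DK} and H\"older's inequality bound $\int_A\exp(-\psi_{j,\lambda}/m\kappa)\rho$ for large $j$. Then \eqref{young} gives
\begin{equation}\label{skoda}
\int_A(-\psi_{j,\lambda})\mu_j\le m\kappa(H_j+C).
\end{equation}

\emph{The entropy.} Let $\zeta\ge0$ be a smooth cutoff equal to $1$ near $q$, and let $0<\lambda<d_q$. Normalized $V\oS$-subharmonic functions are bounded in $L^3\cap W^{1,3/2}$. Hence Green's formula gives
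\[
\int\zeta(-\psi_{j,\lambda})\mu_j=\int\zeta(-\varphi_j)(\sigma_{j,\lambda}+\tau_{j,\lambda})+O(1)\ge N_j\lambda\,(n_q(\lambda)-o(1)).
\]
Choose finitely many points $q$, numbers $0<\lambda_q<d_q$, and small disjoint discs $A_q$ containing the supports of the cutoffs. Apply \eqref{young} to
\[
\theta=\sum_q\frac{-\psi_{j,\lambda_q}\mathbf 1_{A_q}}{(1+\epsilon)m_qn_q(\lambda_q)} .
\]
As above, $\int e^\theta\rho$ is bounded. So $\liminf H_j/N_j\ge\sum\lambda_q/((1+\epsilon)m_q)$, which proves the first assertion. In particular $\sum d_q<\infty$.

\emph{The energy.} Let $\lambda<\lambda'$. The measure $\sigma_{j,\lambda'}$ is carried by a set on which $\psi_{j,\lambda}\le-N_j(\lambda'-\lambda)$. By \eqref{skoda}, any weak limit of $\sigma_{j,\lambda'}$ has mass at most $C\kappa/(\lambda'-\lambda)$ off the finite set $\{n_q(\lambda)\ge\kappa\}$. Letting $\kappa\to0$ shows that the limit is purely atomic. Thus the total mass $|\sigma_{j,\lambda'}|$ tends to $\sum_qn_q(\lambda')$.

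Let $E(\psi)=V\int\psi\,\oS-D(\psi)$. This functional is concave, and its differential is $V\oS+dd^c\psi$. Since $0\le\psi_{j,\lambda'}-\psi_{j,\lambda}\le N_j(\lambda'-\lambda)$, we get
\[
|\sigma_{j,\lambda'}|\le\frac{E(\psi_{j,\lambda'})-E(\psi_{j,\lambda})}{N_j(\lambda'-\lambda)}\le|\sigma_{j,\lambda}| .
\]
Integrating in $\lambda$ gives
\[
D(\varphi_j)=N_j\int_0^\Lambda|\sigma_{j,\lambda}|\,d\lambda+D(\psi_{j,\Lambda})+O(1).
\]
If $\Lambda>\sum d_q$, then \eqref{skoda} holds with $A=\Sigma$, $\lambda=\Lambda$ and any $\kappa>0$. Hence $2D(\psi_{j,\Lambda})\le\int(-\psi_{j,\Lambda})\mu_j+O(1)=o(N_j)$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Stability implies existence}
Let $(\Omega,f)$ be stable. By adding an affine function to $U$, normalize each metric so that $\eta\ge0=\eta(\bar z)$. Then $e\ge0$. Choose $C_0$ such that $H^+:=H+C_0\ge1$ for all metrics, and put
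\[
N=1+e(a)+e(b)+\int_a^b(\eta+H^+)\,dz .
\]
By \eqref{young} and the uniform exponential integrability of normalized potentials,
\[
\int(-G_i)\omega_z\le CH^+,\qquad D(\varphi_z)\le CH^+ .
\]
Hence $\mathcal J=\int e\,dz\le CN$. By Theorem \ref{coercive} it suffices to prove $\mathcal M\ge\delta N-C$.

\smallskip\emph{Step 1: the term $R$ is negligible.}
Let $(z',z'')$ be an interval between consecutive critical levels. There $V$ is affine and $U_{zz}=-\ddot\varphi_z$, where a dot denotes $\partial_z$. So
\begin{equation}\label{econvex}
\Big(e-2V'\!\int\eta\Big)''=\int U_{zz}\,\omega_z+2D(\dot\varphi_z)>0 .
\end{equation}
Let $\kappa=(z-z')^2(z''-z)^2$. Integrating by parts twice gives $\int\kappa\int U_{zz}\omega_z\,dz\le CN$. Since $\log U_{zz}\le\log(N/\kappa)+\kappa U_{zz}/N$, we obtain
\begin{equation}\label{R}
\int vR\,dz\le C\log N+C .
\end{equation}

\emph{Step 2: uniform integrability.} We claim that for every small $\epsilon>0$,
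\begin{equation}\label{UI}
e(z)\le C_\epsilon N+C\epsilon H^+(z)\qquad(a<z<b).
\end{equation}
On a fixed neighbourhood of each end we even have $e\le CN$, by \eqref{econvex} and the bounds on $e(a)$, $e(b)$ and $\int e$. In particular $\eta\le CN$ near a fixed curve.

Away from the ends, $\eta\le CN$ by convexity. There let $\varphi'=\frac12(\varphi_{z-\epsilon'}+\varphi_{z+\epsilon'})$ with $\epsilon\le\epsilon'\le2\epsilon$. Convexity of $U$ gives $\varphi_z\ge\varphi'+\sum\epsilon_iG_i$, with $0\le\epsilon_i\le C\epsilon$. Therefore
\[
2D(\varphi_z)\le\int(-\varphi_z)\omega_z\le CN+D(\varphi')+D(\varphi_z)+C\epsilon H^+(z).
\]
Now $D(\varphi')\le\frac12(e(z-\epsilon')+e(z+\epsilon'))$, and averaging over $\epsilon'$ proves \eqref{UI}.

\smallskip\emph{Step 3: a limiting test function.}
Suppose that $\mathcal M\ge\delta N-C$ fails for all $\delta,C>0$. Since $\mathcal M\ge-CN$, there are metrics with $N_j\to\infty$ and $\limsup\mathcal M_j/N_j\le0$. After passing to a subsequence, $\eta_j/N_j$ converges locally uniformly to a convex function $u_0\ge0=u_0(\bar z)$. By \eqref{econvex} we may also assume that $e_j/N_j$ converges locally uniformly off the critical levels, to a function $e_\infty$.

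On $W=\{(z,\lambda):a<z<b,\ \lambda>u_0(z)\}$, let $\psi_j(z,\lambda)$ be the largest $V(z)\oS$-subharmonic function $\psi$ such that
\[
\psi\le0,\qquad \psi+\sum y_i(z)\bar G_i\le-U_j(z,\cdot)+N_j\lambda .
\]
Then $\psi_j+\sum y_i\bar G_i$ is concave in $(z,\lambda)$. Indeed, the $y_i$ and $U_j$ are convex, $\bar G_i\le0$ and $V=-\sum y_i$, so a convex combination of such functions is again a competitor.

On compact subsets of $W$ we have $\max\psi_j=0$ for large $j$. So these maps take values in a compact subset of $L^1(\Sigma)$, and by concavity they are locally equi-Lipschitz. We may assume that they converge locally uniformly on $W$.

For $i\ge2$ let $n_i(z,\lambda)$ be the Lelong number of the limit at $p_i$. Let $n_1(z,\lambda)$ be the sum of its Lelong numbers at all the other points. By the concavity above, the functions $y_i+n_i$ are convex on $W$. They are non-increasing in $\lambda$, and $\sum n_i\le V$. Let $u_i$ be the lower semicontinuous hull on $\Delta_i$ of the convex function
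\[
\inf\{\lambda>u_0(z):y_i(z)+n_i(z,\lambda)\le y\}.
\]

By Fatou's lemma, $\liminf H_j(z)/N_j$ is finite for almost every $z$. For such a $z$, apply Lemma \ref{curve} along a subsequence realizing the liminf. This is legitimate because $\max\varphi_{j,z}=-N_j(u_0(z)+o(1))$, which only shifts $\lambda$ by $u_0(z)+o(1)$. Note that $d_1/m_1$ is at most the sum of $d_q/m_q$ over the points that contribute to $n_1$. We obtain
\[
\liminf\frac{H_j(z)}{N_j}\ge\sum_i\frac{d_i(z)}{m_i(z)},\qquad e_\infty(z)=e_u(z).
\]
The convexity \eqref{econvex} gives $\liminf e_j(a)/N_j\ge e_u(a)$, and likewise at $b$. These bounds show that the $u_i$ are integrable on $\partial\Delta_i$, so $u$ is a test function.

By \eqref{UI}, $e_j/N_j\to e_u$ in $L^1$. Also $\eta_j/N_j$ is bounded near fixed curves, while $\chi>0$ near point ends. So Fatou's lemma applies to $\int v\chi\eta_j/N_j$. Lemma \ref{energy} and \eqref{R} now give
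\[
L(u)\le\liminf\mathcal M_j/N_j\le0 .
\]
By stability and our normalization, $u=0$. Then $\int e_j=o(N_j)$, and the integral of $\eta_j$ is $o(N_j)$ outside a neighbourhood of the point ends. The remaining terms in Lemma \ref{energy} have positive coefficients and dominate a fixed multiple of $N_j$. Thus $\liminf\mathcal M_j/N_j>0$, a contradiction.

\subsection{The explicit criterion}
Convexity gives $\int(u_i-u_0)dy\le Vd_i/2$. So if $cVm_i<2f^2$ for all $i$, then \eqref{L} shows that $L(u)\ge L(u_0)$, with equality only if all $u_i=u_0$. When $f$ is critical, $L(u_0)=\int\mathcal F\,du_0'$. This proves the last assertion of Theorem \ref{classes}. \qed

\section{The Einstein-Hilbert functional and the classification}\label{EHsection}

In this section we prove Theorem \ref{main}. Since $\EH$ is invariant under scaling, we consider $f$ up to a positive factor.

\subsection{Perturbing stable pairs}
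The first lemma is Donaldson's compactness argument \cite[Section 5]{Do}, for varying polygons.

\begin{lemma}\label{convex}
Let convex polygons $P_j$ converge to a polygon $P$ with non-empty interior.

{\rm(a)} Convex functions $u_j\ge0$ on $P_j$ with bounded boundary integrals subconverge, in $L^1$ and locally uniformly in the interior, to a convex function $u$. Its lower semicontinuous hull satisfies $u(x)\le\liminf u_j(x_j)$ whenever $x_j\to x$.

{\rm(b)} Suppose that the weights $v,w$ and the boundary measures also converge, the latter with densities bounded above and below, and that $(P,f)$ is stable. Fix an interior point $x_0$. Then for large $j$ we have $L_j(u)\ge\delta\int_{\partial P_j}u$ for all convex $u\ge0$ with $u(x_0)=0$, where $\delta>0$ is fixed.
\end{lemma}

\begin{proof}
Averaging over chords bounds $u_j$ on compact subsets of the interior. Convexity along rays from an interior point bounds the integral of $u_j$ over an $\epsilon$-collar by $C\epsilon$. This gives the convergence in (a), and the inequality follows from convexity.

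If (b) fails, there are $u_j$ with $\int_{\partial P_j}u_jv_j\,d\sigma_j=1$ and $\limsup L_j(u_j)\le0$. A limit $u$ satisfies $\int_Puw\ge1\ge\int_{\partial P}uv\,d\sigma$. It is non-zero, non-negative and vanishes at $x_0$, so it is not affine. This contradicts stability.
\end{proof}

\begin{lemma}\label{blowup}
Let $M\to M_0$ be an equivariant birational morphism that is an isomorphism near the point ends of $M_0$. Let K\"ahler classes $\Omega_j$ on $M$ converge to the pull-back of a K\"ahler class $\Omega_0$, and let $f_j\to f_0$ be critical points. Suppose that no $(\Omega_j,f_j)$ is stable, and let $u_j$ be destabilizing test functions. After normalization, the $u_j$ subconverge to a non-affine test function $u$ for $(\Omega_0,f_0)$ with $L(u)\le0$.
\end{lemma}

\begin{proof}
Mark the same points for both surfaces. The $y_i$ converge uniformly, and the $m_i$ converge away from finitely many levels. Normalize so that $u_{j,0}\ge0$ vanishes at a fixed interior level and $\sum_i\int_{\partial\Delta_i}u_{j,i}=1$.

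By Lemma \ref{convex}(a) we obtain a limiting test function $u$, and $e_{u_j}\to e_u$ in $L^1$. The terms $d_i$ in \eqref{L} are lower semicontinuous. So are the end terms, by Lemma \ref{convex}(a) applied to $u_j^{(1)}$. Finally, $u_{j,0}$ is bounded near fixed curves, and $\chi>0$ near point ends. Hence $L(u)\le\liminf L_j(u_j)\le0$.

If $u$ were zero, the terms of \eqref{L} with positive coefficients would give $\liminf L_j(u_j)>0$. So $u\ne0$, and by the normalization $u$ is not affine.
\end{proof}

Call a stable pair $(\Omega_0,f_0)$ on a non-toric surface $M_0$ \emph{robust} if $f_0$ is non-constant and is a strict local extremum of $\EH$. Such an extremum persists when the class is perturbed. So Lemma \ref{blowup} and Theorem \ref{classes} give:
\begin{equation}\label{robust}
\parbox{0.85\textwidth}{if $M_0$ has a robust pair and $M\to M_0$ is as in Lemma \ref{blowup}, then every K\"ahler class on $M$ near the pull-back of $\Omega_0$ contains a metric conformal to a non-K\"ahler solution.}
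\end{equation}

We also need two facts about the ruled surfaces $S_n$. First, normalize $|f'|=1$, and let the value $\alpha$ of $f$ on a fixed curve tend to zero. Then $\EH\to\infty$. Moreover $L(f)=0$ gives $c\sim3\alpha$, whereas $L(1)=0$ would give $c\sim4\alpha$. So the critical points stay in a compact set, uniformly for nearby data.

Second, the K\"ahler classes on $S_n$ are parametrized, up to scale, by $x\in(0,1)$ \cite{KT}. By \cite[Sections 3 and 5]{KT}, $\EH$ has exactly one non-constant critical point, except on $S_1\to\mathbb{CP}^1$ with $x>4/5$. Constants are not critical, since the Futaki invariant is non-zero. For small $x$ this critical point is therefore the strict minimum of $\EH$, and by \cite{KT} it gives a solution.

\subsection{Case 1: $\mathfrak g\ge1$}
Let $M$ satisfy (i) and (ii). Contracting curves in the fibres gives an equivariant morphism to some $\mathbb P(\mathcal O\oplus\mathcal L)$. If $M$ is not minimal, the last contraction can be made in two ways, which give different degrees. So in all cases $M$ dominates some $S_n$ with $n\ge1$.

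For small $x$, the solution on $S_n$ gives a robust pair by Theorem \ref{classes}. Now apply \eqref{robust}.

\subsection{Case 2: toric surfaces}\label{toric}
The surfaces $\mathbb{CP}^1\times\mathbb{CP}^1$ and $S_n$ are covered by \cite{Le1,Le2,KT}. Any other toric surface, except $\mathbb{CP}^2$, contains a $(-1)$-curve. So it has polygons of the form
\[
P_\delta=P\cap\{x_1+x_2\ge\delta\},
\]
where $P\subset\R_{\ge0}^2$ is a Delzant polygon with consecutive vertices $(\alpha_1,0)$, $(0,0)$, $(0,\alpha_2)$. Write $z=x_1+x_2$, and consider
\[
f=t\sqrt\delta+f_r,\qquad f_r=(1+r)x_1+(1-r)x_2 .
\]
Let $\Gamma$ be the part of $\partial P$ off the axes, and put
\[
A(r)=\frac1{(1+r)^2\alpha_1}+\frac1{(1-r)^2\alpha_2}-\int_\Gamma f_r^{-2}d\sigma .
\]
Direct integration gives
\begin{align*}
t\sqrt\delta\int_{\partial P_\delta}f^{-2}d\sigma&=\frac2{1-r^2}-\sqrt\delta\Big(\frac1t+tA(r)\Big)+O(\delta),\\
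t^2\delta\int_{P_\delta}f^{-4}&=\frac{1+O(\delta)}{6(1-r^2)} .
\end{align*}
Therefore
\begin{equation}\label{expansion}
\EH=\sqrt{6(1-r^2)}\,\Big[\frac2{1-r^2}-\sqrt\delta\Big(\frac1t+tA(r)\Big)+O(\delta)\Big].
\end{equation}
This holds with all derivatives in $(t,r)$, locally uniformly in $t>0$, $|r|<1$ and $P$. In terms of the data of $z$ on $P$ we have $\chi\le2$ and $V(z)\le z$, so
\[
A(0)=\int_0^b\frac{2-\chi}{z^2}dz+\frac2b-\frac{V(b)}{b^2}>0 .
\]
Apply the implicit function theorem to $(\delta^{-1/2}\partial_t\EH,\partial_r\EH)$. For small $\delta$ it gives a non-degenerate critical point, which tends to $(t,r)=(A(0)^{-1/2},0)$.

\begin{lemma}\label{sphere}
Consider a sequence of critical points of the above form. Suppose that $\delta\to0$, $r\to0$, and that $t$ and $P$ stay in compact sets, with the normal fan of $P$ fixed. Then $(P_\delta,f)$ is eventually stable.
\end{lemma}

\begin{proof}
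Dilate by $1/(t\sqrt\delta)$. The polygons then exhaust the quadrant, $f\to1+z$ and $c\to12$.

Let $u\ge0$ be convex. The slice at level $z$ has length at most $z$, and $u$ is bounded on it by its values at the two endpoints. Hence
\[
\int_{\{z>Z\}}uf^{-5}\le\frac CZ\int_{\partial}uf^{-3}d\sigma .
\]
With this tail bound, the proof of Lemma \ref{convex}(b) applies. If the lemma fails, we obtain a non-affine convex function $u\geq0$ on the quadrant such that, for $f=1+z$,
\[
L_\infty(u)=\int_\partial uf^{-3}d\sigma-12\int uf^{-5}\le0,
\]
both integrals being finite.

On the other hand, $-\sum_i\partial_i^2(x_if^{-3})=12f^{-5}$. So integration by parts gives
\[
L_\infty(u)=\int f^{-3}(x_1u_{11}+x_2u_{22})
\]
for piecewise affine convex $u$. Approximating a general $u$ from below, we get the same formula with $\ge$ in place of equality. The right side is positive unless $u$ is affine, a contradiction.
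\end{proof}

So for small $\delta$ we have a stable, non-degenerate, non-constant critical point. It persists in nearby classes, and remains stable by Lemma \ref{convex}(b). Section \ref{input} then gives the solutions.

\subsection{Case 3: rational surfaces that are not toric}
Here there is a fixed curve, and at least three fibres are reducible. We shall reduce to the following situation.
\begin{itemize}
\item $S$ is a toric surface on which the circle has a fixed curve $C$. The fibres over $p_1,p_2$ are reducible, and all others are reduced and irreducible.
\item $M_0$ is the blow-up of $S$ at the point of $C$ over a third point $p_3$. In particular $m_3\equiv1$.
\end{itemize}
For a critical $f$ on $M_0$ or $S$ and $i=1,2$, let $L_i$ be the toric functional on $\Delta_i$ for the following boundary measure: $dz/m_i$ on the bottom, $dz/m_{3-i}$ on the top, and $dy$ on the vertical sides. Put $\beta_i=L_i(-y)$.

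We have $\chi=1/m_1+1/m_2$, and $u^{(i)}$ equals $u_0+\max(d_{3-i},d_3)$ on the top of $\Delta_i$. It follows that
\begin{equation}\label{compare}
L(u)\ge L_i(u^{(i)}).
\end{equation}
Substituting $V=-y_1-y_2-y_3$ in the definition of $\beta_i$ gives
\begin{equation}\label{sum}
\beta_1+\beta_2=L(y_3)=L_1(y_3).
\end{equation}
On $S$ the function $y_3$ is affine, and both $(\Delta_i,L_i)$ are copies of the moment polygon with its functional.

\begin{lemma}\label{third}
Let $(\Omega_j,f_j)$ be critical pairs on $M_0$ with $\beta_1=\beta_2$. Suppose that they converge to a pair on $S$ that is stable in the toric sense. Then $(\Omega_j,f_j)$ is stable for large $j$.
\end{lemma}

\begin{proof}
On $M_0$ the function $y_3(z)$ is convex and not affine. Subtracting a supporting affine function of $z$ and using Lemma \ref{convex}(b), we get $L_1(y_3)>0$. So $\beta_1=\beta_2>0$ for large $j$, by \eqref{sum}.

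Suppose that the lemma fails, and take $u_j\to u$ as in Lemma \ref{blowup}. By \eqref{compare} and the stability of $S$, both $u^{(1)}$ and $u^{(2)}$ are affine.

Suppose first that $u_1=u_2=u_0$. Since $u$ is not an affine function of $z$, we have $u^{(2)}=\alpha y+\ell(z)$ with $\alpha>0$ and $\ell$ affine. Also $\nu_1=y_1$. So \eqref{merge} gives
\[
\nu_3(z,\lambda)=-y_1(z)-(\lambda-\ell(z))/\alpha\qquad\text{for }u_0<\lambda<u_0+\alpha V .
\]
Since $\nu_3$ is convex, $y_1$ must be affine. This is impossible, because the first fibre is reducible.

Hence $u_i\not\equiv u_0$ for some $i\in\{1,2\}$. Then $u^{(i)}=u_i$ has negative slope in $y$. For large $j$, subtracting a supporting plane at a fixed interior point $x_0$ gives
\[
u_j^{(i)}=\tilde u_j-\alpha_jy+\ell_j(z),\qquad \alpha_j>0,\quad \tilde u_j\ge0=\tilde u_j(x_0).
\]
By \eqref{compare} and Lemma \ref{convex}(b), $L(u_j)\ge L_i(\tilde u_j)+\alpha_j\beta_i>0$. This is a contradiction.
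\end{proof}

By \eqref{robust}, it remains to construct a suitable morphism $M\to M_0$ and a robust pair on $M_0$.

\subsubsection{Two fixed curves}
Contract curves in the fibres until three fibres have two components each and the others are irreducible. Call the result $M_0$. In each of the three fibres, contract the component that meets a chosen fixed curve $C$. The two choices of $C$ give degrees that differ by $3$, so one of them yields $S_n$ with $n\ge1$. Let $S$ be the blow-up of $S_n$ at the first two points.

Take a class on $S_n$ with $x$ small, and let $f_0$ be the minimum of $\EH$. This pair has a toric solution, so it is stable in the toric sense. Let $I$ be a small compact interval of non-constant affine functions of $z$ around $f_0$.

Give the two exceptional curves of $S$ the same small area. Then the minima of $\EH|_I$ are interior and close to $f_0$. The polygon of $S$ has a reflection symmetry preserving $z$, so these minima are critical in the toric sense. They are stable by Lemma \ref{convex}(b).

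Now fix this class on $S$, and let the area of the third exceptional curve tend to zero. The minima of $\EH|_I$ on $M_0$ subconverge to a minimum on $S$, and $\beta_1=\beta_2$ by symmetry. By Lemma \ref{third} they are eventually stable. They are strict minima, because $\EH$ is analytic and non-constant. So we have a robust pair.

\subsubsection{One fixed curve}
Let $z^{-1}(a)=C$, and let $z^{-1}(b)$ be a point with weights $l_1,l_2$. Choose three reducible fibres, the first two of which end with multiplicities $l_1$ and $l_2$.

Normalize each $y_i$ to have integer slope at $a$. Consecutive slopes of $y_i$ are Farey neighbours, with the multiplicities as denominators. So every integer between the first and last slopes occurs. By the local toric model, we may contract all the components that precede a component of integer slope. We may also contract those lying between components with consecutive integer slopes. We do this as follows.
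\begin{itemize}
\item In the first two fibres, contract everything that precedes the largest integer slope strictly below the final slope.
\item In the third fibre, keep only the last two components of integer slope.
\item In every other fibre, keep only the last component.
\end{itemize}
No contracted curve passes through the point end. We obtain $M\to M_0\to S$ as above.

On $S$, the slope of $y_i$ increases in total by an amount in $[1/l_i,1]$, for $i=1,2$. Since $V'(b)=-1/(l_1l_2)$, the integer $-C^2=V'(a)$ lies in $(0,2)$. So $C$ is a $(-1)$-curve. Thus $S$ has polygons $P_\delta$ as in Section \ref{toric}, with $z=x_1+x_2$.

The difficulty is that $f$ must depend on $z$ alone, so we need a toric critical point with $r=0$. We obtain one by varying $P$.

We claim that $A'(0)$ takes both signs on the convex set of polygons $P$ with the given normal fan. Put the first break of $y_1$ at $z=\alpha_1\ll1$, and put all the other breaks of $y_1$ and $y_2$ slightly above $z=1$. This defines such a polygon, since $V(1)\ge\alpha_1>0$. The edge leaving $(\alpha_1,0)$ has direction $(m-1,1)$, where $m\ge1$ is its multiplicity. Hence, in the $C^1$ sense as $\alpha_1\to0$,
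\[
A(r)=\frac1{\alpha_1}\Big[\frac1{(1+r)^2}-\frac1{(1+r)(m+(m-2)r)}\Big]+O(1).
\]
So $A'(0)=-2(1-1/m+1/m^2)/\alpha_1+O(1)<0$. Exchanging the two fibres reverses the sign, which proves the claim.

Join two polygons with opposite signs by a path $P^\theta$, $0\le\theta\le1$, and fix a small $\delta$. By \eqref{expansion}, the restriction of $\EH$ to $\{r=0\}$ has a non-degenerate maximum $t(\theta)$, continuous in $\theta$. At this point
\[
\partial_r\EH=-\sqrt{6\delta}\,\big(tA'(0)+O(\sqrt\delta)\big),
\]
which has opposite signs at $\theta=0$ and $\theta=1$. On $S$, the difference $\beta_1-\beta_2$ is a nowhere vanishing multiple of $\partial_r\EH$. Wherever it is zero, the pair is critical in the toric sense, and hence stable by Lemma \ref{sphere}.

Now blow up the third point, with area $\epsilon\to0$. The non-degenerate maximum persists, continuously in $(\theta,\epsilon)$, and $\beta_1-\beta_2$ still changes sign. So it vanishes at some $\theta_\epsilon$. A subsequence of the $\theta_\epsilon$ converges to a zero on $S$. By Lemma \ref{third}, we obtain a robust pair on $M_0$.

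\subsection{The exceptional surfaces}
It remains to show that (i) and (ii) are necessary. If $f$ is non-constant, the flow of the Killing field $J\nabla f$ generates a non-trivial torus that fixes the extrema of $f$. This gives (i). Also $f$ must be critical, and we check that this is impossible on the surfaces excluded by (ii). For $\mathbb{CP}^2$ this was shown in \cite{AM}.

On $\mathbb{CP}^2$, let $s_1,s_2,s_3$ be the values of $1/f$ at the vertices, and let $\sigma_1,\sigma_2,\sigma_3$ be their elementary symmetric functions. Then $\EH^2=6\sigma_2^2/(\sigma_1\sigma_3)$. At a critical point the $s_i$ satisfy a common quadratic equation, so we may take $s_1=s_2=1$. The function $(1+2s_3)^2/(s_3(2+s_3))$ is critical only at $s_3=1$, so $f$ is constant.

On a ruled surface of degree zero, $V$ and $\chi=2-2\mathfrak g$ are constant. Suppose that $|f'|=1$ and that $1/f$ has range $[\mu-\tau,\mu+\tau]$. Then
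\begin{align*}
L(1)-\mu L(f)&=4V\mu\tau^2(1-c\tau/3),\\
L(f)&=2\tau\chi+2V(\mu^2+\tau^2)-2cV\tau(\mu^2+\tau^2/3).
\end{align*}
If both vanish, then $c=3/\tau$ and $\tau\chi=2V\mu^2>0$. So $\mathfrak g=0$. This completes the proof of Theorem \ref{main}. \qed

\begin{example}\label{bad}\rm
Let $\mathfrak g\in\{0,1\}$. Let $M$ have two fixed curves and exactly $8-4\mathfrak g$ reducible fibres, each a chain with self-intersections $(-2,-1,-2)$ and multiplicities $(1,2,1)$. Choose the minimal model so that $V'=1$ along the middle components.

Every curve degenerates under $\C^*$ to an invariant one, so a class is K\"ahler as soon as it is positive on the invariant curves. We may therefore let the areas of the $(-2)$-curves in the fibres tend to zero. Then $\chi\to-2$, and $V$ tends to an arbitrary positive affine function of slope $1$. These are the data of $S_1$ over a curve of genus two.

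For $x$ near $1$, the function $\mathcal F$ at the unique critical point on that surface takes negative values \cite[Section 3.1]{KT}. The critical points on $M$ stay in a compact set, so they converge to this one, and they are eventually unstable. By Theorem \ref{classes}, $M$ has a non-empty open set of K\"ahler classes in which no K\"ahler metric gives a strongly Hermitian solution.
\end{example}

\end{document}
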